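# On the Low-SNR Asymptotic Capacity of Gaussian and Poisson Optical Relay Networks under Average-Intensity Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of Gaussian or Poisson optical intensity channels in which any number of sources and relays serve one destination, and all average intensities are proportional to a small parameter $\mathcal E$. We determine the low-SNR asymptotic capacity region of every three-node network, including the relay channel with arbitrary gains. We also determine it for every network, of any size and topology, whose destination has a sufficiently strong downlink. After division by $\mathcal E\sqrt{\frac12\log\frac1{\mathcal E}}$ in the Gaussian case, or by $\mathcal E\log\log\frac1{\mathcal E}$ in the Poisson case, the region converges to an explicit polytope, and partial decode-and-forward achieves it. The converse holds for all networks and shows that separate nodes cannot combine the light they receive. In particular, the cut-set bound of the Gaussian optical relay channel has the wrong leading coefficient for all positive gains. Some hypothesis on the network is unavoidable: in general, it is undecidable whether the leading coefficient equals a given integer.

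## 1 Introduction

In an optical wireless system with intensity modulation and direct detection, the input is a nonnegative intensity, and its cost is its mean. The two standard models are the Gaussian optical intensity channel and the Poisson channel with dark current. For a single link with small average intensity $\mathcal E$, the order of the capacity was found in [1], [2]. Li [3] obtained the exact asymptotics, $\mathcal E\sqrt{\frac12\log\frac1{\mathcal E}}$ and $\mathcal E\log\log\frac1{\mathcal E}$, and suggested multiple-antenna channels as the next problem. Capacity bounds and asymptotic results are also available for several single-hop systems with many antennas or users [4]–[6].

A weak optical link is commonly helped by relays, and here much less is known. Bounds for the Gaussian optical relay channel were derived in [7]. The difficulty is that of the general relay channel [8]. The cut-set bound treats all nodes beyond a cut as one receiver, whereas decode-and-forward lets each node use only its own observation. For the radio Gaussian channel, the two bounds differ even at low SNR [9]. Fawaz and Médard [10] met the same gap in wideband noncoherent fading and asked whether separate nodes can obtain the gain of an antenna array. The cut-set bound is known to be loose for the radio Gaussian relay channel [11]–[13], but these improved bounds do not determine its capacity.

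In this paper, we close the gap for both optical models. Consider a relay channel whose source has average intensity $\mathcal E$, gain $g_0$ to the destination, and gain $g_1$ to the relay. Let $\beta\mathcal E$ be the average intensity of the relay times its gain to the destination. We show that

$$\lim_{\mathcal E\to0^+}\frac{\mathsf C_{\rm G}(\mathcal E)}{\mathcal E\sqrt{\frac12\log\frac1{\mathcal E}}}=\max\Big\{g_0,\ \min\Big\{g_1,\ g_0+\frac{\beta g_1}{g_0+g_1}\Big\}\Big\},\tag{1}$$

$$\lim_{\mathcal E\to0^+}\frac{\mathsf C_{\rm P}(\mathcal E)}{\mathcal E\log\log\frac1{\mathcal E}}=\max\big\{g_0,\ \min\{g_1,\ g_0+\beta\}\big\}.\tag{2}$$

These are special cases of a max-flow min-cut theorem (Theorem 1), which allows many sources, many relays, multiple antennas, cycles, and unlimited interaction. In that theorem, a transmitter is credited only with its best single receiving node beyond the cut.

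The converse is the main step. At low SNR, everything that the nodes transmit has small entropy after quantization. We show that a code therefore barely notices if the noises of different nodes are coupled so that their rare large values occur together. In the coupled network, several receivers are no better than the best one.

Coupling the noises is Sato's idea for receivers that cannot communicate [14]. To extend it to receivers that can, we use reverse hypercontractivity [15], which Liu and Özgür [12] applied to relay channels in a different way, and a change of measure in the manner of [16]. A related obstacle to combining weak observations is known in distributed sparse estimation [17]. The achievability part combines the binning of [8] with polymatroidal flows [18].

Theorem 2 shows that no such formula can cover all networks. It relies on a theorem of Yashfe [19]. Uncomputability for conventional Gaussian networks is treated in [20]; our statement concerns the leading low-SNR coefficient of optical networks.

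Section 2 defines the networks, Section 3 states and proves the results, and Section 4 concludes. The lemmas are proved in the appendices.

**Notation:** Entropy, mutual information, relative entropy, and expectation are written $\mathsf H$, $\mathsf I$, $\mathsf D$, and $\mathsf E$. Logarithms are natural, and $|x|$ is the $\ell_1$-norm. The letter $c$ denotes constants that may change from line to line and depend neither on $\mathcal E$ nor on the code. The symbol $o(\cdot)$ refers to $\mathcal E\to0^+$ and is uniform in the input, the code, and the blocklength.

## 2 Channel Model

A network has a finite set of nodes $\mathcal V$, including a destination $d$, and a finite set of LEDs $\mathcal A$. LED $a$ belongs to node $i(a)$. For $S\subset\mathcal V$, we write $a\in S$ if $i(a)\in S$. Each node $k$ has one or more photodetectors and a nonnegative gain matrix $\mathsf G_k$ from the LEDs to these detectors.

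Given the input $x\in[0,\infty)^{\mathcal A}$, the output of node $k$ in the Gaussian model is

$$Y_k=\mathsf G_kx+Z_k,\qquad Z_k\sim\mathcal N(0,I).\tag{3}$$

In the Poisson model, its $j$th detector has dark current $\lambda_{kj}>0$ and output

$$Y_{kj}\sim\mathrm{Poi}\big(\lambda_{kj}+(\mathsf G_kx)_j\big).\tag{4}$$

The network is memoryless, and the detectors are conditionally independent. We denote the channel law by $W(\cdot|x)=\prod_kW_k(\cdot|x)$.

Each node $k\ne d$ has a uniform message $M_k$ of rate $R_k\ge0$. The messages are independent, and $d$ must decode all of them. At time $t$, the inputs of any node, including $d$, are functions of its message and its past outputs. For fixed $\gamma_a\ge0$, they must satisfy

$$\frac1n\sum_{t=1}^n\mathsf E[X_{a,t}]\le\gamma_a\mathcal E,\qquad a\in\mathcal A.\tag{5}$$

The capacity region under vanishing average error probability is $\mathcal C(\mathcal E)$. If only one node has a message, we write $\mathsf C(\mathcal E)$ for the capacity.

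To treat both models at once, let $L=\log\frac1{\mathcal E}$ and define the following.

| | $\kappa$ | $A=L/\kappa$ | $\psi(z)$ | $\Vert\cdot\Vert$ |
|---|---|---|---|---|
| Gaussian | $\sqrt{L/2}$ | $\sqrt{2L}$ | $\min\{z^2,1\}$ | $\ell_2$-norm |
| Poisson | $\log L$ | $L/\log L$ | $\min\{z,1\}$ | $\ell_1$-norm |

In both cases $\psi$ is nondecreasing and 2-Lipschitz, and $\psi(z)\le z$. We will see that a rare pulse received with amplitude $zA$ carries about $L\psi(z)$ nats.

Let $g_{ka}$ be the norm $\|\cdot\|$ of column $a$ of $\mathsf G_k$. For $S\subsetneq\mathcal V$, put $g_a(S)=\max_{k\notin S}g_{ka}$ if $a\in S$, and $g_a(S)=0$ otherwise.

## 3 Main Results

### 3.1 Networks with Three Nodes or with a Downlink

A *mode* is a pair $(a,u)$ with $u\in\mathcal U_a=\{1/g_{ka}:g_{ka}>0\}$. It represents pulses of amplitude $uA$ sent by LED $a$. An *allocation* is a family $\nu_{a,u}\ge0$ with $\sum_uu\,\nu_{a,u}\le\gamma_a$ for every $a$.

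Let $\mathcal R$ be the polytope of nonnegative vectors $(r_k)_{k\neq d}$ for which some allocation satisfies

$$\sum_{k\in S}r_k\le\sum_{a,u}\nu_{a,u}\,\psi\big(u\,g_a(S)\big)\qquad\text{for all }S\subset\mathcal V\setminus\{d\}.\tag{6}$$

In the Poisson model, the smallest $u$ is best for all cuts simultaneously, and (6) becomes

$$\sum_{k\in S}r_k\le\sum_{a\in S}\gamma_a\max_{k\notin S}g_{ka}.\tag{7}$$

We use two alternative conditions.

- **(A)** For each LED $a$ with $i(a)\ne d$, at most one node $k\ne i(a)$ has $g_{ka}>g_{da}$.
- **(B)** The destination has an LED $b$ such that $\gamma_bg_{kb}\ge\sum_{a:\,i(a)\ne d}\gamma_ag_{da}$ for all $k\ne d$.

Condition (A) holds in every network with at most three nodes. It thus covers the multiple-antenna channel, the relay channel, and the two-user multiple-access channel whose users overhear each other. Condition (B) asks that the downlink to each node be as strong as the total uplink. It places no restriction on the links among the other nodes.

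**Theorem 1.** *Fix a Gaussian or Poisson network and $\epsilon\in(0,1)$. For all sufficiently small $\mathcal E$,*

$$\frac{\mathcal C(\mathcal E)}{\mathcal E\kappa}\subset\mathcal R+[0,\epsilon]^{\mathcal V\setminus\{d\}}.\tag{8}$$

*If (A) or (B) holds, then also*

$$\frac{\mathcal C(\mathcal E)}{\mathcal E\kappa}\supset(1-\epsilon)\mathcal R,\tag{9}$$

*so that $\mathcal C(\mathcal E)/(\mathcal E\kappa)$ converges to $\mathcal R$.*

The two inclusions are proved in Sections 3.1.1 and 3.1.2.

#### 3.1.1 Proof of Eq. (8)

For an input $x$, let $\bar x$ have the entries $\lfloor Lx_a\rfloor/L$. Let $x^\circ$ be obtained from $\bar x$ by setting all entries smaller than $1$ to zero. Define

$$\psi_S(x)=\mathbb 1\{x_a=0\text{ for all }a\notin S\}\ \psi\Big(\max_{k\notin S}\|\mathsf G_kx\|\Big).$$

The following proposition replaces the cut-set bound.

**Proposition 1.** *Let each node $k$ start with a random variable $M_k$, where $M=(M_k)_k$ has an arbitrary joint law. Let the nodes use the network $n$ times subject to (5), and let node $k$ then compute a discrete function $J_k$ of $(M_k,Y_k^n)$. Suppose that $J=(J_k)_k$ satisfies $\mathsf H(J|M)\le n\mathcal EL^2$. Then, for every $S\subsetneq\mathcal V$ and $T=\mathcal V\setminus S$,*

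$$\mathsf I(M;J_T|M_T)\le L\sum_{t=1}^n\mathsf E\big[\psi_S(X_t^\circ/A)\big]+o(n\mathcal E\kappa).\tag{10}$$

We need two lemmas. The first is a consequence of the reverse hypercontractivity in [15]; Appendix A gives a direct proof.

**Lemma 1.** *Let $(\tilde Y_k)_k$ have any joint law with marginals $w_k$. Independently for each $k$, let $Y_k$ equal $\tilde Y_k$ with probability $\rho\in(0,1)$, and let it be a fresh sample from $w_k$ otherwise. Then, for bounded functions $f_k\ge0$,*

$$\mathsf E\prod_kf_k(Y_k)\ge\prod_k\big(\mathsf E f_k(Y_k)^{1-\rho}\big)^{1/(1-\rho)}.\tag{11}$$

We now construct the coupled network. Densities are taken with respect to Lebesgue or counting measure. Let $w_k=W_k(\cdot|0)$. Let $q$ be the product, over all detectors of the nodes in $T$, of the probability density proportional to $1/(1+y^2)$. Each factor of $q$ is less than $\frac12$. Hence

$$\zeta(y_T)=q(y_T)\min_{k\in T}w_k(y_k)$$

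has marginals $\zeta_k\le w_k$ and total mass $\sigma<1$. It follows that

$$\zeta+(1-\sigma)^{1-|T|}\prod_{k\in T}(w_k-\zeta_k)$$

is a probability density with marginals $w_k$. Apply to it the resampling of Lemma 1 with $\rho=L^{-3}$. The resulting density $w'$ has the same marginals and satisfies

$$w'\ge(1-\rho)^{|T|}\prod_{k\in T}w_k,\qquad w'\ge\rho^{|T|}\,q\,\min_{k\in T}w_k.\tag{12}$$

Define the coupled channel by $W'(\cdot|0)=w'\prod_{k\in S}w_k$ and $W'(\cdot|x)=W(\cdot|x)$ for $x\ne0$. Its marginal on $T$ is $W'_T$. The auxiliary output distribution is

$$Q_x=\begin{cases}q&\text{if }x_a\ge1\text{ for some }a\in T,\\(1-\mathcal E)w'+\mathcal Eq&\text{otherwise.}\end{cases}$$

It depends on $x$ only through the inputs of $T$.

Let $\Lambda(P\|Q)=L\log\mathsf E_P[(dP/dQ)^{1/L}]$ be the Rényi divergence of order $1+1/L$. The Donsker–Varadhan inequality, applied to $\frac1L\log\frac{dP}{dQ}$, gives for every law $\mu$

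$$\mathsf D(\mu\|Q)\le(1+L)\,\mathsf D(\mu\|P)+\Lambda(P\|Q).\tag{13}$$

**Lemma 2.** *For every input with $x=\bar x$,*

$$\Lambda\big(W_T'(\cdot|x)\,\big\|\,Q_x\big)\le L\psi_S(x^\circ/A)+o(\kappa)|x|+2\mathcal E.\tag{14}$$

*Proof:* See Appendix B. ∎

*Proof of Proposition 1:* Define the transcript $\Pi=(\bar X^n,J)$, which is a function of $(M,Y^n)$. We consider three laws of $(M,Y^n)$ with the same law of $M$. Given $(M,Y^{t-1})$, the output $Y_t$ has law $W(\cdot|X_t)$ under the true law $P$, law $W(\cdot|\bar X_t)$ under $\bar P$, and law $W'(\cdot|\bar X_t)$ under $P'$.

*Step 1: Quantization.* The nonnegative integers $L\bar X_{a,t}$ have time-averaged mean at most $cL\mathcal E$. The geometric law maximizes entropy for a given mean, and its entropy is concave and increasing in the mean. Thus, under $P$,

$$\mathsf H(\Pi|M)\le cn\mathcal EL^2.$$

In both models,

$$\mathsf D\big(W(\cdot|x)\|W(\cdot|\bar x)\big)\le c|x-\bar x|^2\le c|x|/L,\tag{15}$$

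where the Poisson case uses $\mathsf D(\mathrm{Poi}(z)\|\mathrm{Poi}(z'))\le(z-z')^2/z'$ and $\lambda_{kj}>0$. The chain rule gives $\mathsf D(P\|\bar P)\le cn\mathcal E/L$.

*Step 2: Coupling.* The part of $\Pi$ produced by node $k$ is a function of $(M_k,Y_k^n)$. Given $M=m$, the event $\{\Pi=z\}$ is therefore a product set $\prod_k\{Y_k^n\in B_k\}$. On this set, the quantized input is the fixed sequence $\bar x^n$ recorded in $z$. So $\bar P(z|m)$ and $P'(z|m)$ are the probabilities of $\prod_kB_k$ under $\prod_tW(\cdot|\bar x_t)$ and $\prod_tW'(\cdot|\bar x_t)$, respectively.

Each law $W'(\cdot|x)$ has marginals $W_k(\cdot|x)$ and satisfies (11). For $x=0$ this follows from Lemma 1, and independent coordinates are handled by Jensen's inequality. Integrating out one time index at a time shows that a product of such laws also satisfies (11). Taking $f_k=\mathbb 1_{B_k}$, we obtain

$$P'(z|m)\ge\bar P(z|m)^{1/(1-\rho)}.$$

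Take logarithms and average under $P$. By data processing and Step 1,

$$\Delta:=\mathsf D(P_{M\Pi}\|P'_{M\Pi})\le\frac{\rho\,\mathsf H(\Pi|M)+\mathsf D(P\|\bar P)}{1-\rho}\le\frac{cn\mathcal E}L.\tag{16}$$

*Step 3: Change of measure.* Define $\tilde P$ by $d\tilde P/dP'=P(\Pi|M)/P'(\Pi|M)$. Then $(M,\Pi)$ has the same law under $\tilde P$ as under $P$, and $\mathsf D(\tilde P\|P')=\Delta$. Let $\mu_t$ be the conditional law of $Y_{T,t}$ given $(M,Y^{t-1})$ under $\tilde P$. By the chain rule,

$$\sum_t\tilde{\mathsf E}\,\mathsf D\big(\mu_t\|W'_T(\cdot|\bar X_t)\big)\le\Delta.$$

The law $Q_{\bar X_t}$ is a function of $(M_T,Y_T^{t-1})$. The duality bound and (13) now give

$$\begin{aligned}\mathsf I(M;J_T|M_T)&\le\sum_t\tilde{\mathsf I}(M;Y_{T,t}|M_T,Y_T^{t-1})\\&\le\sum_t\tilde{\mathsf E}\,\mathsf D(\mu_t\|Q_{\bar X_t})\\&\le(1+L)\Delta+\sum_t\mathsf E\,\Lambda\big(W'_T(\cdot|\bar X_t)\|Q_{\bar X_t}\big).\end{aligned}$$

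The last expectation may be taken under $P$ because $\bar X_t$ is part of $\Pi$. Since $\kappa\to\infty$, (10) follows from (16), (14), and (5). ∎

We record a by-product. For one LED and one receiving node with gain $g$, the coupling changes nothing and $Q_x$ does not depend on $x$. Applying (13)–(15) with $\mu=W(\cdot|x)$ and $P=W(\cdot|\bar x)$ shows that, under (5) and without feedback,

$$\mathsf I(X^n;Y^n)\le L\sum_t\mathsf E\,\psi(gX_t^\circ/A)+o(n\mathcal E\kappa).\tag{17}$$

It remains to show that nothing is gained by letting several LEDs pulse together. A *potential* is a function $\pi:\mathcal V\to[0,\infty)$ with $\pi_d=0$. Put $S_\theta=\{k:\pi_k>\theta\}$ and

$$\Phi_a(\pi)=\max_{u\in\mathcal U_a}\frac1u\int_0^\infty\psi\big(u\,g_a(S_\theta)\big)\,d\theta,$$

with $\Phi_a=0$ if $\mathcal U_a$ is empty.

**Lemma 3.** *For every potential $\pi$ and every input $x$,*

$$\int_0^\infty\psi_{S_\theta}(x)\,d\theta\le\sum_ax_a\Phi_a(\pi).$$

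*Proof:* See Appendix C. ∎

A *flow* consists of an allocation $\nu$ and numbers $f_{a,u,k}\ge0$, $k\ne i(a)$, such that

$$\sum_{k:\ g_{ka}\le g_{la}}f_{a,u,k}\le\nu_{a,u}\,\psi(u\,g_{la})\qquad\text{for all modes }(a,u)\text{ and nodes }l.\tag{18}$$

We regard $f_{a,u,k}$ as flowing from $i(a)$ to $k$.

**Lemma 4.** *For a nonnegative vector $r$, the following are equivalent: (i) $r\in\mathcal R$; (ii) every potential satisfies*

$$\sum_{k\ne d}\pi_kr_k\le\sum_a\gamma_a\Phi_a(\pi);\tag{19}$$

*(iii) some flow has net outflow at least $r_k$ at every node $k\ne d$.*

*Proof:* See Appendix D. ∎

Now take a sequence of codes with rates $(R_k)$ and vanishing error probability. Let $J_d$ be the decoded messages, and let the other $J_k$ be constant. By Fano's inequality, $\mathsf H(J|M)/n\to0$, so Proposition 1 applies for large $n$. Also, $\mathsf I(M;J_T|M_T)/n\to\sum_{k\in S}R_k$ whenever $d\notin S$.

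Apply (10) to $S_\theta$ and integrate over $0\le\theta<\max_k\pi_k$. By Lemma 3, $X^\circ_t\le X_t$, and $L/A=\kappa$,

$$\sum_k\pi_kR_k\le\mathcal E\kappa\Big(\sum_a\gamma_a\Phi_a(\pi)+o(1)\Big).$$

The sets $\mathcal C(\mathcal E)/(\mathcal E\kappa)$ are therefore uniformly bounded for small $\mathcal E$. By Lemma 4, all their limit points lie in $\mathcal R$. Since $\mathcal R$ is closed under decreasing rates, (8) follows. ∎

#### 3.1.2 Proof of Eq. (9)

We begin with the information carried by on-off keying.

**Lemma 5.** *Fix $u,\nu>0$. Let LED $a$ send $uA$ with probability $\nu\mathcal E/A$ and $0$ otherwise, while all other LEDs are off. Then, for every node $k$,*

$$\mathsf I(X_a;Y_k)\ge\big(\nu\,\psi(u\,g_{ka})-o(1)\big)\mathcal E\kappa.$$

*Proof:* See Appendix E. ∎

By time sharing, it suffices to achieve $(1-\epsilon)r$ for each of the finitely many nonzero vertices $r$ of $\mathcal R$.

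*The flow.* Take a flow as in Lemma 4 and delete all flow that leaves $d$. Under (A), also redirect to $d$ every $f_{a,u,k}$ with $g_{ka}\le g_{da}$. These changes preserve (18) and do not decrease the net outflow of any node other than $d$. Next cancel cycles, decompose the rest into paths ending at $d$, and remove any surplus. The result is an acyclic flow with net outflows exactly $r_k$. Let $\varphi_k$ be the total flow leaving $k$.

Under (B), we add a downlink mode $(b,u)$ with $u=1/\min_{k\ne d}g_{kb}$ and $\nu_{b,u}=\gamma_b/u$. Taking $S=\mathcal V\setminus\{d\}$ in (6) shows that $\nu_{b,u}\ge\sum_kr_k$.

*The codebooks.* Let $N=n\mathcal E\kappa$, and let $m$ be the number of modes in use. Each mode has exclusive use of $n/m$ time slots, which need not be consecutive. Its codewords are drawn i.i.d., with amplitude $uA$ and pulse probability $(1-\epsilon/2)m\nu_{a,u}\mathcal E/A$. By Lemma 5, for small $\mathcal E$ the total mutual information of these slots at any node $l$ with $g_{la}>0$ exceeds

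$$(1-\epsilon)\,\nu_{a,u}\,\psi(u\,g_{la})\,N.$$

*The scheme.* Message $M_k$ is a block of $(1-\epsilon)r_kN$ nats; rounding is negligible as $n\to\infty$. Each node delivers its message by the following recursive procedure, in which a node $k$ delivers a block $B$ that it knows.

1. If $k=d$, the block has arrived. Under (B), the destination broadcasts it to all nodes, using a proportional share of the downlink slots. The procedure then ends.
2. Otherwise, write the size of $B$ as $\tau(1-\epsilon)\varphi_kN$. Split $B$ into pieces $B_{a,u,l}$ of sizes $\tau(1-\epsilon)f_{a,u,l}N$, where $(a,u)$ ranges over the modes of $k$.
3. For each of these modes, send one codeword indexed by all the pieces $(B_{a,u,l})_l$. Use a fresh codebook and a fraction $\tau$ of the slots of the mode.
4. For each mode, visit the nodes $l$ with $f_{a,u,l}>0$ in decreasing order of $g_{la}$. Node $l$ decodes the codeword, using the pieces of the nodes visited before it as side information. It then delivers $B_{a,u,l}$ before the next node is visited.

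The flow is acyclic, so the number of calls is finite and independent of $n$. By flow conservation, the fractions $\tau$ used by a node sum to one.

The side information in step 4 is available. Under (B), the destination has broadcast it. Under (A), a mode has at most two receivers, and the second is $d$, to which the first piece has just been delivered.

By (18), the pieces unknown to node $l$ have total size at most $\tau(1-\epsilon)\nu_{a,u}\psi(ug_{la})N$. This is below the mutual information of the slots used. The downlink carries every message symbol once, which is $(1-\epsilon)N\sum_kr_k$ nats in total and is also below its mutual information at every node. By the random coding theorem and the union bound, the error probability vanishes as $n\to\infty$.

Finally, replace by zero any codeword that exceeds its share of the intensity budget. By the law of large numbers, such a codeword is used with vanishing probability. Thus (5) holds, and (9) follows. ∎

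Only one LED is active at any time in this scheme. Under (A) or (B), full-duplex operation and joint transmission therefore bring no first-order gain.

### 3.2 The Relay Channel

**Corollary 1.** *Consider a relay channel in which the source and the relay have one LED each, and $g_0,g_1,\beta>0$. Its capacity satisfies (1) in the Gaussian model and (2) in the Poisson model.*

*Proof:* Condition (A) holds, and (2) is immediate from (7). Consider the Gaussian model. If $g_1\le g_0$, the cut around the source gives $r\le g_0$, which direct transmission attains.

Otherwise, let the source spend a fraction $\alpha$ of its budget on $u=1/g_1$ and the rest on $u=1/g_0$. The LED of the relay contributes at most $\beta$ to the cut around the destination, and can contribute exactly $\beta$. Then (6) reads

$$r\le(1-\alpha)g_0+\min\{\alpha g_1,\ \alpha g_0^2/g_1+\beta\}.$$

The optimal choice is $\alpha=\min\{1,\beta g_1/(g_1^2-g_0^2)\}$, which gives (1). ∎

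**Remark 1.** The cut-set expressions are concave in the input law. By Lemma 5 and the computation above, the leading coefficient of the cut-set bound is at least the right-hand side of (1) or (2) with $g_1$ replaced by $\|(g_0,g_1)\|$. In the Gaussian model, this is strictly larger than (1) for all $g_0,g_1,\beta>0$. In the Poisson model, it is strictly larger than (2) whenever $g_1<g_0+\beta$.

The loss grows with the number of nodes. Suppose that a source with $\gamma=1$ is seen only by $K$ relays, each with unit gain and a strong link to $d$. By (8), the leading coefficient of the capacity is $1$, as with a single relay. That of the cut-set bound is $\sqrt K$ in the Gaussian model and $K$ in the Poisson model.

### 3.3 General Networks

A function $h$ on the subsets of $[m]=\{1,\dots,m\}$ is *almost entropic* if it is a limit of joint entropy functions of $m$ random variables with finite alphabets. These functions form a closed convex cone [24]. By truncation and averaging, the cone also contains the conditional entropy functions of discrete variables with finite entropy.

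Yashfe [19, Theorem 1] proved that no algorithm decides whether a given integer-valued $h$ is almost entropic. We may restrict attention to polymatroids with $h(\{i\})\ge1$ for all $i$. Indeed, the polymatroid axioms are necessary and decidable, and elements of rank zero can be deleted.

**Theorem 2.** *In either model, one can compute from such an $h$ an integer $\Gamma$ and an acyclic network with the following properties. The network has one source, one destination, gain matrices with entries in $\{0,1\}$, and integer $\gamma_a$. Its capacity satisfies*

$$\lim_{\mathcal E\to0^+}\frac{\mathsf C(\mathcal E)}{\mathcal E\kappa}=\Gamma\qquad\text{if $h$ is almost entropic,}\tag{20}$$

$$\limsup_{\mathcal E\to0^+}\frac{\mathsf C(\mathcal E)}{\mathcal E\kappa}<\Gamma\qquad\text{otherwise.}\tag{21}$$

*Hence it is undecidable whether $\mathsf C(\mathcal E)/(\mathcal E\kappa)$ tends to a given integer.*

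In particular, no linear program computable from the network gives the limit for all networks.

We first pass from $h$ to a noiseless problem. A *circuit* is a finite list of variables $v$ with positive integer sizes $\omega_v$. Some variables are inputs $K_j$, whose sizes we denote by $\omega_j$. Every other variable has a set of parents among the earlier ones. Each input $K_j$ has exactly one decoding set $D_j$ of variables.

A *solution* of the circuit is an almost entropic function $f$ on its variables such that

$$f(v)\le\omega_v,\qquad f\big((K_j)_j\big)=\sum_j\omega_j,\qquad f(K_j|D_j)=0,$$

and $f(v|\text{parents of }v)=0$ for every non-input $v$. Here $f(B|B')=f(B\cup B')-f(B')$.

The circuit *has good codes* if, for every $\epsilon>0$, there are $\ell>0$ and functions assigned to the non-input variables with the following properties. Each $K_j$ ranges freely over at least $e^{(1-\epsilon)\ell\omega_j}$ values, each variable $v$ takes at most $e^{\ell\omega_v}$ values, and $D_j$ determines $K_j$.

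The next lemma adapts constructions of Chan and Grant [21] and of Dougherty and Zeger [22].

**Lemma 6.** *One can compute from $h$ a circuit that has good codes if $h$ is almost entropic, and has no solution otherwise.*

*Proof:* See Appendix F. ∎

Add to this circuit, for each $j$, a variable $\hat K_j$ of size $\omega_j$ with parents $D_j$. A *link of size $\gamma$* is an LED with budget $\gamma$ that is seen, with unit gain, only by a detector of its own. Put $g=\|(1,1,1,1)\|$, so that $\psi(1/g)=\frac14$ in both models. The network has a source $s$, unit dark currents in the Poisson case, and the following parts.

- Each variable $v$ has two nodes, $v^{\rm in}$ and $v^{\rm out}$. Links of size $3\omega_v$ lead from $v^{\rm in}$ to $v^{\rm out}$, and from $v^{\rm out}$ to $w^{\rm in}$ for every child $w$ of $v$.
- For each $j$ there is a node $s_j$. Links of size $4\omega_j$ lead from $s$ to $s_j$ and from $\hat K_j^{\rm out}$ to $d$.
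- Node $s_j$ has one LED with budget $4\omega_j/g$. It is seen with unit gain by five further detectors, four at $K_j^{\rm in}$ and one at $\hat K_j^{\rm out}$.

Finally, let $\Gamma=4\sum_j\omega_j$, and write $N=n\mathcal E\kappa$ as before.

#### 3.3.1 Proof of Eq. (20)

The cut $\{s\}$ in (6), together with (8), gives the upper bound. For the lower bound, let the LEDs take turns in topological order, with random codebooks as in Section 3.1.2. All sizes below are understood up to a factor arbitrarily close to one.

A link of size $\gamma$ carries $\gamma N$ nats. The source sends a block of $4\omega_jN$ nats to $s_j$, which encodes it with pulses of amplitude $A/g$. By Lemma 5, node $K_j^{\rm in}$ decodes the block, and the mutual information at $\hat K_j^{\rm out}$ is $\omega_jN$.

Repeated use of a good code carries the first three quarters of each block from $K_j^{\rm in}$ to $\hat K_j^{\rm out}$. That node then decodes the last quarter from its own observation and forwards the whole block to $d$. ∎

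#### 3.3.2 Proof of Eq. (21)

Suppose that the upper limit in (21) is at least $\Gamma$. We construct a solution of the circuit, which suffices by Lemma 6. Write $\lesssim$ and $\gtrsim$ for inequalities that hold up to $o(N)$. Choose a sequence $\mathcal E\to0$ and codes with $N\to\infty$, vanishing error probability, and $\mathsf H(M)\gtrsim\Gamma N$.

We use the strong functional representation lemma [23, Theorem 1 and its proof]. If $I=\mathsf I(X;Y)$ is finite, there are a variable $\Omega$ independent of $X$ and an integer-valued function of $(X,\Omega)$ that, together with $\Omega$, determines $Y$. The entropy of this integer is at most $I+\log_2(I+1)+4$, with all quantities in bits.

Apply this to the input and output blocks of each link, in topological order and with independent auxiliary variables. Let $\Omega$ be the collection of these variables, which is independent of $M$. We represent each link output by its integer. By (17), the output of a link of size $\gamma$ has entropy $\lesssim\gamma N$. From now on, all information quantities are conditioned on $\Omega$.

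Identify each circuit variable $v$ with the output of the link $v^{\rm in}\to v^{\rm out}$. Given $\Omega$, every non-input variable is then a function of its parents. Let $U_j$ and $J_j$ be the outputs of the links $s\to s_j$ and $\hat K_j^{\rm out}\to d$. Fix $j$. Let $X$ be the block sent by $s_j$, and let $Y$ and $Y'$ be its observations at $\hat K_j^{\rm out}$ and $K_j^{\rm in}$, respectively.

*Step 1: The links at $s$ and $d$ are saturated.* By Fano's inequality,

$$\Gamma N\lesssim\mathsf I\big(M;(J_l)_l\big)\le\mathsf H\big((U_l)_l\big)\le\sum_l\mathsf H(U_l)\lesssim\Gamma N.\tag{22}$$

Everything that $d$ receives is generated from $(Y,Y')$ and $(U_l)_{l\ne j}$. Both $(U_l)_{l\ne j}$ and $(J_l)_{l\ne j}$ have entropy $\lesssim(\Gamma-4\omega_j)N$. Hence

$$\mathsf I(X;Y,Y')\gtrsim4\omega_jN,\qquad\mathsf I(M;J_j)\gtrsim4\omega_jN.\tag{23}$$

Given $\Omega$, the variable $J_j$ is a function of $(Y,\hat K_j)$. Given $X$, the block $Y$ is independent of $(M,\hat K_j,\Omega)$. Thus

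$$\mathsf I(X;J_j|\hat K_j)\ge\mathsf I(M;J_j|\hat K_j)\ge\mathsf I(M;J_j)-\mathsf H(\hat K_j)\gtrsim\omega_jN.\tag{24}$$

*Step 2: $J_j$ exhausts the information in $Y$.* Apply Proposition 1 to the original code with $S=\{s,s_j\}$. Every node outside $S$ sees at most one LED of $S$, and the links $s\to s_l$, $l\ne j$, contribute at most $(\Gamma-4\omega_j)N$. So

$$L\sum_t\mathsf E\,\psi(gX_t^\circ/A)\gtrsim4\omega_jN.$$

In both models, $\psi(z)+\psi(gz)\le5gz/4$ for all $z\ge0$. With the budget $4\omega_j/g$, this yields

$$L\sum_t\mathsf E\,\psi(X_t^\circ/A)\lesssim5\omega_jN-4\omega_jN=\omega_jN.\tag{25}$$

By (17), $\mathsf I(X;Y|\hat K_j)\lesssim\omega_jN$. Subtracting (24), we get

$$\mathsf I(X;Y|J_j,\hat K_j)\lesssim0.\tag{26}$$

*Step 3: $\hat K_j$ carries the rest.* Given $(X,\hat K_j,\Omega)$, draw five independent copies $(\tilde Y_l,\tilde J_l)$ of $(Y,J_j)$. They describe a network with one transmitter that starts with $X$ and five separate receivers that start with $(\hat K_j,\Omega)$. Proposition 1 for this network and (25) give $\mathsf I(X;\tilde J|\hat K_j)\lesssim\omega_jN$.

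Given $\Omega$, the pair $(X,\tilde Y)$ has the law of $(X,(Y,Y'))$. By (23), the conditional independence of the copies, and (26),

$$\begin{aligned}4\omega_jN\lesssim\mathsf I(X;\tilde Y)&\le\mathsf I(X;\hat K_j)+\mathsf I(X;\tilde J|\hat K_j)+\sum_{l=1}^5\mathsf I(X;\tilde Y_l|\tilde J_l,\hat K_j)\\&\lesssim\mathsf I(X;\hat K_j)+\omega_jN.\end{aligned}$$

Since $X$ is a function of $U_j$ given $\Omega$, we conclude that $\mathsf I(U_j;\hat K_j)\gtrsim3\omega_jN$.

*Step 4: The solution.* Given $\Omega$, the variables $K_l$ arise from the $U_l$ through independent channels, and $\hat K_j$ is a function of $(K_l)_l$. Data processing and (22) give

$$\sum_l\mathsf H(K_l)-\mathsf H\big((K_l)_l\big)\lesssim0,\qquad\mathsf I(U_j;\hat K_j|K_j)\le\mathsf I\big(U_j;(U_l)_{l\ne j}\big)\lesssim0.$$

Therefore $\mathsf I(K_j;\hat K_j)\gtrsim3\omega_jN\gtrsim\mathsf H(K_j)$. It follows that $\mathsf H(K_j)=3\omega_jN+o(N)$ and $\mathsf H(K_j|D_j)\lesssim0$. Divide the entropy function of the circuit variables by $3N$ and pass to a convergent subsequence. The limit is a solution. ∎

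## 4 Conclusion

We have found the low-SNR asymptotic capacity of the Gaussian and Poisson optical relay channels, and the asymptotic capacity region of all single-destination networks that have three nodes or a sufficiently strong downlink. Detectors at one node combine their light, but detectors at different nodes cannot, however the nodes interact. The results are of first order, and the error terms in our proofs decay slowly. Second-order terms, and networks with several destinations, remain open.

## Appendix A: Proof of Lemma 1

Let $p=1-\rho$. By homogeneity, we may assume $\mathsf Ef_k(Y_k)=1$ for all $k$. Conditioning on $\tilde Y$ and using Jensen's inequality,

$$\mathsf E\prod_kf_k(Y_k)=\mathsf E\prod_k\big(p+\rho f_k(\tilde Y_k)\big)\ge\exp\sum_k\mathsf E\log\big(p+\rho f_k(\tilde Y_k)\big).$$

We claim that, for $z\ge0$,

$$\log(p+\rho z)+p(z-1)-\frac{z^p-1}p\ge0.$$

The left-hand side vanishes at $z=1$. With $y=p+\rho z$, its derivative is $\rho/y+p-z^{-\rho}$. For $z\ge1$, the weighted AM–GM inequality gives $\rho/y+p\ge y^{-\rho}\ge z^{-\rho}$. For $z\le1$, we have $\rho/y+p\le1/y\le z^{-\rho}$. This proves the claim.

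Hence $\mathsf E\log(p+\rho f_k)\ge(\mathsf Ef_k^p-1)/p\ge\frac1p\log\mathsf Ef_k^p$, and (11) follows. ∎

## Appendix B: Proof of Lemma 2

Write $\Lambda$ for the left-hand side of (14). If $x=0$, then $\Lambda\le-\log(1-\mathcal E)\le2\mathcal E$. Otherwise $|x|\ge1/L$, and $W'_T=W_T$ is a product law.

Let $\xi$ be the sum of $|Y_j-\mathsf EY_j|/\sigma_j$ over the detectors of $T$. Here $\sigma_j=1$ in the Gaussian model and $\sigma_j=\sqrt{1+\mathsf EY_j}$ in the Poisson model. The moment generating functions give $\mathsf Ee^\xi\le c$. By Jensen's inequality, for numbers $F_0$ and $0\le F_1\le L$,

$$\log\frac{W_T(Y|x)}{Q_x(Y)}\le F_0+F_1\xi\quad\Longrightarrow\quad\Lambda\le F_0+cF_1.\tag{27}$$

All the densities $W_k$ are at most one. Also $|Y_j|\le c(1+|x|)(1+\xi)$, so

$$\log\frac1{q(Y)}\le c(|x|+\xi)\qquad\text{if }|x|\ge1.\tag{28}$$

If $Q_x=q$, then $|x|\ge1$, and (27) and (28) give $\Lambda\le c|x|=o(\kappa)|x|$.

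In the remaining cases, $Q_x=(1-\mathcal E)w'+\mathcal Eq$ and $x^\circ$ vanishes outside $S$. Put $v=\max_{k\in T}\|\mathsf G_kx\|$.

*Case 1: $|x|\le\log L$.* By the first bound in (12),

$$\Lambda\le cL^{-3}+\Lambda\big(W_T(\cdot|x)\|W_T(\cdot|0)\big).$$

The first term is at most $c|x|$, and the second is additive over detectors. A Gaussian detector with signal $z\le c|x|$ contributes $(1+1/L)z^2/2\le c|x|\log L$. A Poisson detector contributes

$$L(\lambda+z)\big[(1+z/\lambda)^{1/L}-1\big]-z\le2(\lambda+z)\log(1+z/\lambda)\le c|x|\log\log L.$$

In both models, $\Lambda\le o(\kappa)|x|$.

*Case 2: $|x|>\log L$ and $v>A$.* Since $Q_x\ge\mathcal Eq$, (27) and (28) give

$$\Lambda\le L+c|x|=L\psi(v/A)+c|x|.$$

*Case 3: $|x|>\log L$ and $v\le A$.* Let $\ell_k=\log\big(W_k(Y_k|x)/w_k(Y_k)\big)$. Use the second bound in (12), and bound $W_T$ by the single factor $W_k$ for which $w_k(Y_k)$ is smallest. This gives

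$$\log\frac{W_T(Y|x)}{Q_x(Y)}\le c\log L+\log\frac1{q(Y)}+\max_{k\in T}\ell_k.$$

In the Gaussian model, $\ell_k\le v^2/2+v\xi$. In the Poisson model, $\log(1+A/\lambda_{kj})\le\kappa$ for small $\mathcal E$, so

$$\ell_k\le\kappa\sum_jY_{kj}\le\kappa v+c\kappa\sqrt{1+v}\,(1+\xi).$$

Thus $\ell_k\le L\psi(v/A)+F(1+\xi)$, where $F=v$ or $F=c\kappa\sqrt{1+v}$, respectively. In both models $F=o(L)$, because $v\le A$. Also $F\le c\kappa|x|/\sqrt{\log L}$, because $v\le c|x|$ and $|x|>\log L$. By (27) and (28),

$$\Lambda\le L\psi(v/A)+o(\kappa)|x|.$$

Finally, $|x-x^\circ|\le c$. In Cases 2 and 3, the Lipschitz property of $\psi$ therefore gives $L\psi(v/A)\le L\psi_S(x^\circ/A)+c\kappa$. Since $\kappa\le\kappa|x|/\log L$, this proves (14). ∎

## Appendix C: Proof of Lemma 3

Assume $x\ne0$, and let $\theta_0=\min\{\pi_{i(a)}:x_a>0\}$. The integrand vanishes for $\theta\ge\theta_0$, so we may assume $\theta_0>0$. Divide $[0,\theta_0)$ into consecutive intervals, of lengths $\tau_1,\dots,\tau_m$, on which $S_\theta$ equals $S^{1}\supset\dots\supset S^{m}$. On the cone $0\le v_1\le\dots\le v_m$, define

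$$F(v)=\sup_{u>0}\frac1u\sum_j\tau_j\psi(uv_j).$$

This function is nondecreasing and positively homogeneous. We claim that it is convex, and that for $v\neq0$ the supremum is attained at some $u=1/v_l$.

In the Poisson model, $F(v)=\sum_j\tau_jv_j$, attained at $u=1/v_m$.

In the Gaussian model, the expression has the form $\alpha u+\alpha'/u$, with $\alpha,\alpha'\ge0$, between consecutive breakpoints $u=1/v_l$. It increases before the first breakpoint and decreases after the last. So it is largest at a breakpoint, and

$$F(v)=\max_l\Big(\sum_{j<l}\tau_j\frac{v_j^2}{v_l}+v_l\sum_{j\ge l}\tau_j\Big),$$

where $0/0=0$. Each function in this maximum is convex on the cone, which proves the claim. In particular, $F$ is subadditive.

Let $v_j=\max_{k\notin S^j}\|\mathsf G_kx\|$. For each $a$ with $x_a>0$, let $v^a_j=g_a(S^j)$. Such an $a$ lies in every $S^j$, so all these vectors lie in the cone. The triangle inequality gives $v\le\sum_ax_av^a$. Hence

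$$\int_0^\infty\psi_{S_\theta}(x)\,d\theta\le F(v)\le\sum_ax_aF(v^a)\le\sum_ax_a\Phi_a(\pi).$$

The last step holds because the breakpoints of $v^a$ lie in $\mathcal U_a$. ∎

## Appendix D: Proof of Lemma 4

Integrating (6) over the sets $S_\theta$ shows that (i) implies (ii). By (18), a mode $(a,u)$ with $a\in S$ sends at most $\nu_{a,u}\psi(ug_a(S))$ out of $S$. So (iii) implies (i).

Suppose that (iii) fails. The net outflow vectors of all flows form a compact convex set. By separation, there is a potential $\pi$ such that every flow satisfies

$$\sum_k\pi_kr_k>\sum_{a,u,k}f_{a,u,k}\,(\pi_{i(a)}-\pi_k).\tag{29}$$

For each $a$, take a maximizer $u$ in the definition of $\Phi_a(\pi)$ and set $\nu_{a,u}=\gamma_a/u$. Assign each level $z\in(0,1)$ to a node of least potential among those with $\psi(ug_{ka})>z$ and $\pi_k<\pi_{i(a)}$, if there is one. Break ties by a fixed order. Let $f_{a,u,k}$ be $\nu_{a,u}$ times the measure of the levels assigned to $k$.

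This is a flow, since nodes with $g_{ka}\le g_{la}$ receive only levels below $\psi(ug_{la})$. For every $\theta$, LED $a$ sends exactly $\nu_{a,u}\psi(ug_a(S_\theta))$ out of $S_\theta$ and nothing into it. Integrating over $\theta$ shows that the right-hand side of (29) equals $\sum_a\gamma_a\Phi_a(\pi)$. So (ii) fails. ∎

## Appendix E: Proof of Lemma 5

Let $p=\nu\mathcal E/A$. Let $\ell$ be the log-likelihood ratio of a pulse against no pulse at node $k$, and take expectations given that a pulse is sent. Dropping the nonnegative contribution of the input $0$ gives

$$\mathsf I(X_a;Y_k)\ge-p\,\mathsf E\log\big(p+(1-p)e^{-\ell}\big)\ge p\Big(\mathsf E\min\Big\{\ell,\log\frac1p\Big\}-\log2\Big).$$

In the Gaussian model, $\ell$ is normal with mean $(ug_{ka})^2L$ and variance $2(ug_{ka})^2L$. So $\ell/L\to(ug_{ka})^2$ in mean.

In the Poisson model, let $z_j$ be the entries of column $a$ of $u\mathsf G_k$. Then

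$$\ell=\sum_j\big[Y_{kj}\log(1+z_jA/\lambda_{kj})-z_jA\big].$$

Here $Y_{kj}/A\to z_j$ in mean, $A\log A\sim L$, and $A=o(L)$. So $\ell/L\to ug_{ka}$ in mean.

The lemma follows from $\log\frac1p\sim L$ and $pL=\nu\mathcal E\kappa$. ∎

## Appendix F: Proof of Lemma 6

*The circuit.* There is an input $O$ of size $\omega=h([m])+1$. For each nonempty $\alpha\subset[m]$, there are variables $B_\alpha$ and $B'_\alpha$ with parent $O$ and sizes $h(\alpha)$ and $\omega-h(\alpha)$. Write $V_i=B_{\{i\}}$ and $V_\alpha=(V_i)_{i\in\alpha}$.

For each $\alpha$ and $i\in\alpha$, there are an input $K_{\alpha i}$ and a variable $P_{\alpha i}$ with parents $(V_i,K_{\alpha i})$. Both have size $h(\{i\})$. The decoding set of $K_{\alpha i}$ is $(P_{\alpha i},B_\alpha)$.

List all the sets $(V_\alpha,B'_\alpha)$ and $(P_{\alpha i},K_{\alpha i},B'_{\{i\}})$ as $F_1,\dots,F_p$, and put $O_0=O$. For $l=1,\dots,p$, add three variables of size $\omega$: an input $K'_l$, a variable $P'_l$ with parents $(O_{l-1},K'_l)$, and a variable $O_l$ with parents $(P'_l,K'_l)$. The decoding set of $K'_l$ is $(P'_l,F_l)$. The decoding set of $O$ is $O_p$.

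*Good codes.* Suppose that $h$ is almost entropic. Take a joint law of $m$ variables, with rational probabilities, whose entropy function is within $\delta$ of $h$. Let $O$ consist of an $m\times\ell$ array from its type class and an integer in $[1,e^\ell]$.

Let $B_\alpha$ be the rows indexed by $\alpha$. Let $B'_\alpha$ consist of the integer and the position of the array among those with the same $B_\alpha$. Regard the alphabets of $V_i$ and $O$ as cyclic groups, and put

$$P_{\alpha i}=V_i+K_{\alpha i},\qquad P'_l=O_{l-1}+K'_l,\qquad O_l=P'_l-K'_l.$$

Each $F_l$ determines $O$, so all inputs are decoded. For large $\ell$, the logarithm of the number of values of each variable $v$ is within $3\delta\ell$ of $\ell\omega_v$. Since $\omega_v\ge1$ and $\delta$ is arbitrary, the circuit has good codes.

*Solutions.* Let $f$ be a solution. It satisfies the Shannon inequalities, and the inputs are independent under $f$, each with rank equal to its size. We use the following observation.

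Let $K$ be an input, and suppose that $V$ and $B$ do not descend from $K$. Suppose also that $f(P)\le f(K)$ and $f(K|P,B)=f(V|P,K)=0$. Then $f(V|B)=0$. Indeed,

$$f(P|V,B)\ge f(K|V,B)=f(K)\ge f(P),$$

so $P$ is independent of $(V,B)$. Therefore $f(V|B)=f(V|B,P)=0$.

We have $f(O|O_p)=0$. If $f(O|O_l)=0$, then $f(O|O_{l-1},K'_l)=0$, and the independence of $K'_l$ gives $f(O|O_{l-1})=0$. So every $O_l$ determines $O$. Since $f(O_l)\le f(O)$, it is also determined by $O$. Hence $f(O_{l-1}|P'_l,K'_l)=0$. The observation, with $V=O_{l-1}$ and $B=F_l$, now gives $f(O|F_l)=0$ for all $l$.

For $F_l=(V_\alpha,B'_\alpha)$, this gives $f(V_\alpha)\ge h(\alpha)$.

For $F_l=(P_{\alpha i},K_{\alpha i},B'_{\{i\}})$, it gives $f(P_{\alpha i}|K_{\alpha i})\ge h(\{i\})\ge f(V_i)$. Since $P_{\alpha i}$ has parents $(V_i,K_{\alpha i})$, it follows that $f(V_i|P_{\alpha i},K_{\alpha i})=0$. The observation yields $f(V_i|B_\alpha)=0$ for all $i\in\alpha$. Thus $f(V_\alpha)\le f(B_\alpha)\le h(\alpha)$.

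So $h$ is the restriction of $f$ to $V_1,\dots,V_m$, and is almost entropic. ∎
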